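# Undetectable Radios from Hadamard Matrices: A Short Proof of Covert Achievability under Spectral Mask Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Bloch, Bakshi and Jaggi proved that order $\sqrt{WT}$ bits, with an explicit constant, can be sent reliably and covertly in time $T$ over continuous-time additive white Gaussian noise (AWGN) channels under a spectral mask with bandwidth parameter $W$. We give a short, self-contained proof of their theorem, with the same modulation and the same message and key throughputs. The codebook consists of randomly chosen, randomly signed columns of a Hadamard matrix. Its columns are orthogonal, so the spectrum of the code is exactly proportional to that of one pulse. Its rows are nearly orthogonal, so every message is decodable under every key. Its rows are also pairwise independent, which suffices for covertness. A few more lines give the corresponding theorem for the KL-divergence metric.

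## I. Introduction

In covert communication, Alice sends a message to Bob while a warden, Willie, tries to decide whether she is transmitting at all. Bash, Goeckel and Towsley [2] showed that $n$ uses of an AWGN channel support order $\sqrt n$ covert bits. The constant in this *square-root law* was determined under a KL-divergence constraint in [3], [4] and, for binary-input discrete memoryless channels (DMCs), under a variational distance constraint in [5]. Gaussian channels in continuous time were studied further in [6].

Zhang, Bloch, Bakshi and Jaggi [1] considered signals that are confined to $[0,T]$ and must satisfy a *spectral mask*. Their main theorem gives an achievable pair of message and key throughputs, using binary phase shift keying (BPSK) on root raised cosine (RRC) pulses. Later work under variational distance treats multiple antennas [7] and second-order asymptotics [8] in discrete time, where no mask is imposed. We know of no other proof of the theorem of [1].

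The purpose of this paper is to prove that theorem more simply. Much of the argument in [1] repairs two defects of a codebook with independent symbols: its spectrum is only approximately the desired one, and its error probability is first controlled only on average over the key. Our proof differs in three places.

1. *Spectral mask.* Our codebook has orthogonal columns, so its spectrum is given by an identity. This removes the concentration estimate for the spectrum, the perturbed optimization problem, and the stability analysis of its optimum [1, Lemmas 1, 2 and 4].
2. *Reliability.* There are only $e^{\mathcal O(\sqrt n)}$ codewords of length $n$, so all pairs are nearly orthogonal at once. Two Gaussian tail bounds then handle every message and every key. This removes the ensemble error analysis and the rearrangement of sub-codes [1, Lemmas 8 and 9].
3. *Covertness.* Willie's minimum error is the mean of a bounded continuous function of the log-likelihood ratio under the null hypothesis. One application of the central limit theorem therefore replaces two Berry–Esseen estimates and their moment calculations [1, Lemma 6].

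The individual tools are known. The modulation, the reduction to matched-filter outputs, and the comparison with an i.i.d. input follow [1], which takes the last of these from [3]. Our ensemble is the classical random coset code [9, Sec. 6.2]. The orthogonality of its coordinates is a standard fact about dual distance [10, Ch. 5], and the spectra of coded signals with uncorrelated symbols were studied in [11]. The same fact is used in [12] to show that linear codes are *detectable* on a binary-input DMC. There one of the two code symbols represents silence, whereas here both have vanishing nonzero amplitude.

Lemma 5 adapts the Jensen argument for channel resolvability of Hayashi [13] and Hou and Kramer [14]; see [15] for resolvability with linear codes. Lemma 4 is a computation in the style of Le Cam's local asymptotic normality [16, Ch. 7], based on the $\log\cosh$ expansion used in [1], [6]. A related representation of variational distance by a continuous function appears in [8]. Our contribution is to let one structured codebook meet all three requirements directly. No result of these works is assumed below.

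## II. Preliminaries and System Model

### A. Notation

Logarithms are natural, $[x]^+\triangleq\max\{x,0\}$, and $Q(x)\triangleq\mathbb P(\xi>x)$ for a standard normal $\xi$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $\mathbb R^n$ or of $\mathcal L_2(\mathbb R)$, and $\widehat x(f)$ for the Fourier transform of $x(t)$. KL-divergence is denoted by $\mathbb D$, and variational distance (half the $\mathcal L_1$ distance) by $\mathbb V$.

We use Pinsker's inequality $\mathbb V\le\sqrt{\mathbb D/2}$ and the following Chernoff bound. If $R$ has variance $v$ and is either a centered Gaussian variable or a sum of independent uniform signs, then

$$\mathbb P(R\ge t)\le e^{-t^2/(2v)},\qquad t\ge0. \tag{1}$$

### B. RRC Pulses

For a duration $T_0>0$ and a roll-off factor $\beta\in[0,1]$, the RRC pulse of [1] is $\phi_{T_0,\beta}(t)\triangleq T_0^{-1/2}\phi_\beta(t/T_0)$, where $t_\beta\triangleq\frac{1-\beta}{2(1+\beta)}$ and

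$$\phi_\beta(t)\triangleq\sqrt{1+\beta}\cdot\begin{cases}1,&|t|\le t_\beta,\\ \cos\!\big(\tfrac{\pi(1+\beta)}{2\beta}(|t|-t_\beta)\big),&t_\beta<|t|\le\frac12,\\ 0,&|t|>\frac12.\end{cases}$$

The pulse has unit energy and vanishes outside $[-T_0/2,T_0/2]$.

### C. White Gaussian Noise

As in [1] and [17, Ch. 7.7], white Gaussian noise of intensity $N_0/2$ is specified by its linear functionals $G(g)$, $g\in\mathcal L_2(\mathbb R)$. These are jointly Gaussian and centered, with $\mathbb E[G(g)G(g')]=\frac{N_0}2\langle g,g'\rangle$. A receiver who observes a signal $x$ in this noise has access to $\langle x,g\rangle+G(g)$ for every $g\in\mathcal L_2(\mathbb R)$, and thus to the whole time axis.

### D. System Model

The model is that of [1].

*1) Key and encoder.* A code consists of signals $x_{ms}(t)$ supported in $[0,T]$, indexed by a message $m\in\{1,\dots,M\}$ and a key $s\in\{1,\dots,K\}$. The message and key are independent and uniform. Bob knows the key, while Willie knows only the code. Alice sends $X=0$ under hypothesis $H_0$ and $X=x_{ms}$ under $H_1$.

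*2) Noise.* Bob observes $Y=X+B$ and Willie observes $Z=X+G$. Here $B$ and $G$ are white Gaussian noises of intensities $N_b/2$ and $N_w/2$, independent of each other and of Alice's choices.

*3) Willie's estimator.* A test $\Phi$ based on $Z$ has false alarm probability $P_{\rm FA}(\Phi)$ and missed detection probability $P_{\rm MD}(\Phi)$.

*4) Decoder.* From $Y$ and $s$, Bob produces $\widehat m\in\{0,1,\dots,M\}$, where $0$ stands for silence. His error probability is

$$P_{\rm err}\triangleq\max_s\mathbb P(\widehat m\ne m\mid s,H_1)+\mathbb P(\widehat m\neq0\mid H_0).$$

*5) Spectral mask.* The energy spectral density (ESD) of the code is $\widehat E(f)\triangleq\frac1{MK}\sum_{m,s}|\widehat x_{ms}(f)|^2$. A mask $\mathcal S_W$ is given by $W>0$ and non-decreasing sequences $(U_p)$, $(\alpha_p)$, $(\eta_p)$, $1\le p\le l$. The code *fits* the mask if, for every $p$,

$$\widehat E(f)<10^{-U_p/10}\max_{f'}\widehat E(f')\ \ \text{for all } f\ge\alpha_pW,\qquad \int_{-\alpha_pW}^{\alpha_pW}\widehat E(f)\,df\ge\eta_p\int_{-\infty}^{\infty}\widehat E(f)\,df. \tag{2}$$

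*6) Throughput pair.* For $\delta\in(0,1)$, a pair $(r,r_K)$ is *achievable* if there are codes that fit the mask and satisfy, as $T\to\infty$,

$$\liminf\frac{\log M}{\sqrt T}\ge r,\qquad \limsup\frac{\log K}{\sqrt T}\le r_K,\qquad P_{\rm err}\to0,\qquad \lim\,\min_\Phi\{P_{\rm FA}(\Phi)+P_{\rm MD}(\Phi)\}\ge1-\delta.$$

## III. Achievability Scheme and Main Result

Let $M$ and $K$ be powers of two with $MK=2^k$, and identify the pairs $(m,s)$ with the vectors $u\in\mathbb F_2^k$ by any bijection. Draw $h_1,\dots,h_n\in\mathbb F_2^k$ and $b_1,\dots,b_n\in\mathbb F_2$ independently and uniformly, and set

$$\sigma_{u,i}\triangleq(-1)^{h_i\cdot u+b_i},\qquad \boldsymbol\sigma_u\triangleq(\sigma_{u,1},\dots,\sigma_{u,n}).$$

The matrix $(\sigma_{u,i})$ consists of $n$ random columns of Sylvester's Hadamard matrix of order $2^k$, each multiplied by a random sign. Given a pulse with $nT_0\le T$ and an amplitude $a>0$, the codewords are

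$$x_u(t)\triangleq a\sum_{i=1}^n\sigma_{u,i}\,g_i(t),\qquad g_i(t)\triangleq\phi_{T_0,\beta}\big(t-(i-\tfrac12)T_0\big). \tag{3}$$

The $g_i$ are orthonormal and supported in $[0,T]$, so every codeword has energy $\mathcal E\triangleq na^2$.

**Lemma 1.**

(a) *For $u\ne v$, the rows $\boldsymbol\sigma_u$ and $\boldsymbol\sigma_v$ are independent and uniform on $\{\pm1\}^n$.*

(b) *With probability at least $1-n^2/(MK)$,*

$$\sum_u\sigma_{u,i}\,\sigma_{u,i'}=0\quad\text{for all } i\neq i'. \tag{4}$$

(c) *For $\epsilon>0$, with probability at least $1-(MK)^2e^{-\epsilon^2n/2}$,*

$$\langle\boldsymbol\sigma_u,\boldsymbol\sigma_v\rangle\le\epsilon n\quad\text{for all } u\ne v. \tag{5}$$

*Proof:* (a) The bit $h_i\cdot(u+v)$ is uniform because $u+v\ne0$. Given $h_i$, the bit $h_i\cdot u+b_i$ is uniform. Hence $(\sigma_{u,i},\sigma_{v,i})$ is uniform on $\{\pm1\}^2$, independently for different $i$.

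(b) The sum in (4) equals $\pm\sum_u(-1)^{(h_i+h_{i'})\cdot u}$. It vanishes unless $h_i=h_{i'}$, which has probability $1/(MK)$ for each pair $i\ne i'$.

(c) By (a), each inner product is a sum of $n$ independent uniform signs. Apply (1) and the union bound. ∎

### A. Optimal Effective Blocklength

Call $(T_0,\beta)$ *admissible* if, for every $p$,

$$|\widehat\phi_{T_0,\beta}(f)|^2<10^{-U_p/10}|\widehat\phi_{T_0,\beta}(0)|^2\ \ \text{for all } f\ge\alpha_pW,\qquad\int_{-\alpha_pW}^{\alpha_pW}|\widehat\phi_{T_0,\beta}(f)|^2df\ge\eta_p. \tag{6}$$

These are the constraints of problem (P1) in [1]. Define

$$c(\beta)\triangleq\inf\{WT_0:(T_0,\beta)\text{ is admissible}\},\qquad c^*\triangleq\inf_{\beta\in[0,1]}c(\beta).$$

Thus $c^*$ is the constant written $\min_\beta c(\beta)$ in [1]; we do not need either infimum to be attained. Since $\widehat\phi_{T_0,\beta}(f)=\sqrt{T_0}\,\widehat\phi_\beta(T_0f)$, condition (6) involves $T_0$ and $W$ only through their product, so $c^*$ does not depend on $W$.

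As the throughput formulas presuppose, we take $0<c^*<\infty$. This is automatic when $\alpha_1>0$ and $0<\eta_l<1$. Indeed, a long enough rectangular pulse is then admissible, and the bound $|\widehat\phi_{T_0,\beta}|^2\le T_0$ gives $c^*\ge\eta_l/(2\alpha_l)$.

**Lemma 2.** *If (4) holds, then $\widehat E(f)=\mathcal E\,|\widehat\phi_{T_0,\beta}(f)|^2$ for all $f$. If in addition $(T_0,\beta)$ is admissible, the code fits the mask.*

*Proof:* With $\mathrm j^2=-1$, taking Fourier transforms in (3) gives

$$\widehat E(f)=a^2|\widehat\phi_{T_0,\beta}(f)|^2\sum_{i,i'}e^{-2\pi\mathrm j(i-i')T_0f}\cdot\frac1{MK}\sum_u\sigma_{u,i}\,\sigma_{u,i'}.$$

By (4), only the $n$ terms with $i=i'$ remain, and each equals one. Since $\max\widehat E\ge\widehat E(0)$ and $\int\widehat E=\mathcal E$, condition (6) implies (2). ∎

### B. Main Result

**Theorem 1** ([1, Theorem 1]). *For a spectral mask $\mathcal S_W$, any $N_w,N_b>0$ and any $\delta\in(0,1)$, the pair*

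$$r=\frac{N_w}{N_b}\sqrt{\frac{2W}{c^*}}\;Q^{-1}\!\Big(\frac{1-\delta}2\Big),\qquad r_K=\Big[1-\frac{N_w}{N_b}\Big]^+\sqrt{\frac{2W}{c^*}}\;Q^{-1}\!\Big(\frac{1-\delta}2\Big)$$

*is achievable.*

The proof yields deterministic codes of the form (3). Their error probability vanishes uniformly over messages as well as keys, and they use no key for large $T$ when $N_w>N_b$.

## IV. Proof of Theorem 1

Fix a constant $\kappa>0$, to be chosen in Section IV-C. For each $T$, take an admissible pulse with $T_0\le c^*/W+1/T$ and let $n\triangleq\lfloor T/T_0\rfloor$. Then $n/T\to W/c^*$. Choose $a$ so that $\mathcal E=\kappa N_w\sqrt n$, and put

$$\mu_w\triangleq\mathcal E/N_w,\qquad\mu_b\triangleq\mathcal E/N_b,\qquad\epsilon\triangleq n^{-1/8}.$$

Throughout, $T$ is large; in particular $\epsilon<1/5$ and $(1-5\epsilon)\mu_b\ge1$. Let $M$ be the largest power of two, and then $K\ge1$ the smallest power of two, such that

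$$M\le e^{(1-5\epsilon)\mu_b},\qquad MK\ge e^{(1+2\epsilon)\mu_w}. \tag{7}$$

Rounding to powers of two changes the logarithms by $\mathcal O(1)$. Hence $\log(MK)=\Theta(\sqrt n)$ and

$$\frac{\log M}{\sqrt T}\to\kappa\,\frac{N_w}{N_b}\sqrt{\frac W{c^*}},\qquad\frac{\log K}{\sqrt T}\to\kappa\Big[1-\frac{N_w}{N_b}\Big]^+\sqrt{\frac W{c^*}}. \tag{8}$$

If $N_w>N_b$, then $K=1$ for large $T$.

### A. Analysis of Covertness

**1) Distributions of interest.** Let $\mathbf Z\triangleq\sqrt{2/N_w}\,\big(Z(g_1),\dots,Z(g_n)\big)$ be Willie's normalized matched-filter output. Under $H_0$ its law $Q_0$ is the standard Gaussian distribution on $\mathbb R^n$. If Alice sends the sign pattern $\boldsymbol\sigma$, then $\mathbf Z=\theta\boldsymbol\sigma+\boldsymbol\xi$, where $\boldsymbol\xi\sim Q_0$ and

$$\theta^2=2a^2/N_w=2\mu_w/n=2\kappa/\sqrt n.$$

The likelihood ratio of this law with respect to $Q_0$ is $L_{\boldsymbol\sigma}(\mathbf z)=e^{\theta\langle\boldsymbol\sigma,\mathbf z\rangle-\mu_w}$.

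Let $\widehat Q$ be the law of $\mathbf Z$ under $H_1$ for a given code, and let $\widetilde Q$ be its law when $\boldsymbol\sigma$ is uniform on $\{\pm1\}^n$. Their likelihood ratios with respect to $Q_0$ are

$$\widehat L=\frac1{MK}\sum_uL_{\boldsymbol\sigma_u},\qquad\widetilde L(\mathbf z)=2^{-n}\sum_{\boldsymbol\sigma}L_{\boldsymbol\sigma}(\mathbf z)=e^{-\mu_w}\prod_{i=1}^n\cosh(\theta z_i).$$

**2) Reduction to discrete time.** The rest of the waveform is of no use to Willie.

**Lemma 3.** *For every fixed code of the form (3), $\min_\Phi\{P_{\rm FA}(\Phi)+P_{\rm MD}(\Phi)\}=1-\mathbb V(\widehat Q,Q_0)$.*

*Proof:* For $g\in\mathcal L_2(\mathbb R)$, let $g^\perp$ be its component orthogonal to $g_1,\dots,g_n$. Since $\langle X,g^\perp\rangle=0$ under both hypotheses,

$$Z(g)=\sum_{i=1}^n\langle g,g_i\rangle Z(g_i)+G(g^\perp)\quad\text{almost surely.}$$

The Gaussian family $\{G(g^\perp)\}_g$ is uncorrelated with $G(g_1),\dots,G(g_n)$. It is therefore independent of $\mathbf Z$ under each hypothesis, and its law is the same under both. Averaging over this family turns any test into one that declares $H_1$ with some probability $\psi(\mathbf Z)\in[0,1]$, without changing either error probability. Then

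$$P_{\rm FA}+P_{\rm MD}=\mathbb E_{Q_0}\big[\psi+(1-\psi)\widehat L\big]\ge\mathbb E_{Q_0}\min\{1,\widehat L\}=1-\mathbb V(\widehat Q,Q_0),$$

with equality for $\psi=\mathbf 1\{\widehat L>1\}$. ∎

**3) Evaluating the distance.** We compare both $Q_0$ and $\widehat Q$ with $\widetilde Q$.

**Lemma 4.** *As $n\to\infty$, $\;1-\mathbb V(\widetilde Q,Q_0)\to2Q(\kappa/\sqrt2)$.*

*Proof:* Uniformly in $y\in\mathbb R$, we have $\log\cosh y=y^2/2-y^4/12+\mathcal O(y^6)$. This follows from Taylor's theorem for $|y|\le1$, and from $0\le\log\cosh y\le|y|$ otherwise. Hence

$$\log\widetilde L(\mathbf Z)=\frac\kappa{\sqrt n}\sum_i(Z_i^2-1)-\frac{\kappa^2}{3n}\sum_iZ_i^4+\mathcal O\Big(n^{-3/2}\sum_iZ_i^6\Big). \tag{9}$$

Under $Q_0$, the first term converges in law to $\mathcal N(0,2\kappa^2)$ by the central limit theorem. By the law of large numbers, the other two terms converge in probability to $-\kappa^2$ and $0$. The function $y\mapsto\min\{1,e^y\}$ is bounded and continuous, so

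$$1-\mathbb V(\widetilde Q,Q_0)=\mathbb E_{Q_0}\min\{1,\widetilde L\}\to\mathbb E\min\{1,e^{\sqrt2\kappa\xi-\kappa^2}\},$$

where $\xi$ is standard normal. The event $\xi>\kappa/\sqrt2$ contributes $Q(\kappa/\sqrt2)$ to this mean. Completing the square shows that its complement contributes $\mathbb P(\xi+\sqrt2\kappa\le\kappa/\sqrt2)=Q(\kappa/\sqrt2)$. ∎

**Lemma 5.** *Averaged over the random codebook,*

$$\mathbb E\,\mathbb D(\widehat Q\|\widetilde Q)\le d_n\triangleq e^{-\epsilon\mu_w}+n\,e^{-\epsilon^2\mu_w/4}.$$

*Proof:* Let $J$ be uniform on $\mathbb F_2^k$ and let $\boldsymbol\xi\sim Q_0$, with $J$, $\boldsymbol\xi$ and the code mutually independent. Put $\mathbf Z=\theta\boldsymbol\sigma_J+\boldsymbol\xi$ and $L\triangleq L_{\boldsymbol\sigma_J}(\mathbf Z)$. The vector $\mathbf Z$ has law $\widehat Q$ given the code, and law $\widetilde Q$ unconditionally.

Condition on $(J,\boldsymbol\sigma_J,\boldsymbol\xi)$. By Lemma 1(a), every other row is still uniform, so the conditional mean of $\widehat L(\mathbf Z)$ is at most $L/(MK)+\widetilde L(\mathbf Z)$. Jensen's inequality gives

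$$\mathbb E\,\mathbb D(\widehat Q\|\widetilde Q)=\mathbb E\log\frac{\widehat L(\mathbf Z)}{\widetilde L(\mathbf Z)}\le\mathbb E\log\Big(1+\frac L{MK\,\widetilde L(\mathbf Z)}\Big).$$

We split the last expectation into two cases.

- If $L\le e^{(1+\epsilon)\mu_w}$, then (7) and $\log(1+y)\le y$ bound the logarithm by $e^{-\epsilon\mu_w}/\widetilde L(\mathbf Z)$. Since $\mathbb E_{\widetilde Q}[1/\widetilde L]=1$, this case contributes at most $e^{-\epsilon\mu_w}$.
- Otherwise, $L\le2^n\widetilde L(\mathbf Z)$ and $MK\ge2$ bound the logarithm by $n$. Since $\log L=\mu_w+\theta\langle\boldsymbol\sigma_J,\boldsymbol\xi\rangle$ has law $\mathcal N(\mu_w,2\mu_w)$, this case has probability at most $e^{-\epsilon^2\mu_w/4}$ by (1). ∎

### B. Analysis of Reliability

Given the key $s$, Bob outputs the least $m$ for which $Y(x_{ms})>(1-\epsilon)\mathcal E$. He outputs $0$ if there is no such $m$.

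**Lemma 6.** *If (5) holds, then $P_{\rm err}\le e^{-\epsilon^2\mu_b}+2e^{-\epsilon\mu_b}$. The bound remains valid when both terms of $P_{\rm err}$ are maximized over messages and keys.*

*Proof:* Fix the key and the transmitted signal $X$. Each statistic $Y(x_u)$ is Gaussian with mean $\langle X,x_u\rangle$ and variance $\mathcal EN_b/2$.

If $x_u$ is the transmitted codeword, the mean is $\mathcal E$. By (1), the statistic fails to exceed the threshold with probability at most $e^{-\epsilon^2\mu_b}$.

If Alice sends another codeword or is silent, the mean is at most $\epsilon\mathcal E$ by (5). The statistic then exceeds the threshold with probability at most $e^{-(1-2\epsilon)^2\mu_b}$. Under either hypothesis Bob examines at most $M$ such statistics, and (7) gives

$$Me^{-(1-2\epsilon)^2\mu_b}\le e^{(1-5\epsilon)\mu_b-(1-4\epsilon)\mu_b}=e^{-\epsilon\mu_b}.$$

Adding the bounds for the two hypotheses proves the lemma. ∎

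### C. Choice of the Code

We have $\log(MK)=\Theta(\sqrt n)$ and $\epsilon^2n=n^{3/4}$, while $\epsilon^2\mu_w$ and $\epsilon^2\mu_b$ are $\Theta(n^{1/4})$. In particular $d_n\to0$. By Lemma 1, Lemma 5 and Markov's inequality, the three conditions (4), (5) and $\mathbb D(\widehat Q\|\widetilde Q)\le\sqrt{d_n}$ hold together with probability at least

$$1-\frac{n^2}{MK}-(MK)^2e^{-n^{3/4}/2}-\sqrt{d_n},$$

which tends to one. For each large $T$, fix a code that satisfies all three.

This code fits the mask by Lemma 2, and $P_{\rm err}\to0$ by Lemma 6. Pinsker's inequality gives $\mathbb V(\widehat Q,\widetilde Q)\to0$. By the triangle inequality and Lemmas 3 and 4,

$$\min_\Phi\{P_{\rm FA}(\Phi)+P_{\rm MD}(\Phi)\}\to2Q(\kappa/\sqrt2).$$

Take $\kappa=\sqrt2\,Q^{-1}\big(\frac{1-\delta}2\big)$. This limit then equals $1-\delta$, and the limits in (8) are $r$ and $r_K$. Theorem 1 is proved. ∎

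**Remark 1.** One can also require $P_{\rm FA}+P_{\rm MD}\ge1-\delta$ at every large $T$, rather than in the limit. The codes built for any fixed $\delta'<\delta$ eventually have this property. Letting $\delta'$ increase to $\delta$ slowly enough with $T$ preserves the throughput pair, which is continuous in $\delta$.

## V. Extension to KL-divergence Metric

Under the KL-divergence metric of [1], the covertness requirement becomes $\lim_{T\to\infty}\mathbb D(\widehat Q\|Q_0)\le\delta$. Only the value of $\kappa$ has to change.

**Theorem 2** ([1, Theorem 4]). *Under the hypotheses of Theorem 1, the pair*

$$r=\frac{N_w}{N_b}\sqrt{\frac{\delta W}{c^*}},\qquad r_K=\Big[1-\frac{N_w}{N_b}\Big]^+\sqrt{\frac{\delta W}{c^*}}$$

*is achievable under the KL-divergence metric.*

*Proof:* Use the codes of Section IV-C with $\kappa=\sqrt\delta$. The mask, reliability and throughputs follow from Lemma 2, Lemma 6 and (8). For covertness, write

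$$\mathbb D(\widehat Q\|Q_0)=\mathbb D(\widehat Q\|\widetilde Q)+\mathbb E_{\widehat Q}\log\widetilde L.$$

The first term tends to zero by the choice of the code. Whichever codeword is sent, $Z_i^2$ has the law of $(\theta+\xi)^2$ with $\xi$ standard normal. Hence $\mathbb EZ_i^2=1+\theta^2$, $\mathbb EZ_i^4\to3$, and $\mathbb EZ_i^6$ is bounded. Taking expectations in (9) shows that the second term is $\kappa\sqrt n\,\theta^2-\kappa^2+o(1)=\delta+o(1)$. ∎

## VI. Conclusion

Both achievability theorems of [1] follow from three properties of a random signed submatrix of a Hadamard matrix. Orthogonal columns give the mask, nearly orthogonal rows give reliability, and pairwise independent rows give covertness. The coding argument uses only the support and unit energy of the pulse, so it also applies to other time-limited pulses that satisfy (6). We have not addressed the converse.
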